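\documentclass[reqno]{amsart}
\usepackage{textcomp,amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\No}{\textnumero\,}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The cluster type property for special smooth Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the smooth Fano threefolds of cluster type in $104$ of the $105$ deformation families. In particular, the blow-up of $\pp^3$ along a smooth intersection of two cubics is of cluster type unless the two cubics can be diagonalized simultaneously, and no smooth intersection of a quadric and a cubic in $\pp^5$ is of cluster type. In the remaining family, that of prime Fano threefolds of genus $7$, we show that the cluster type locus has codimension exactly two in moduli, and we identify the only component of its closure with this codimension.
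\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A normal projective variety $X$ of dimension $n$ is of \emph{cluster type} if there is an open embedding in codimension one $\Gm^n\dashrightarrow X$ for which the invariant volume form of the torus has no zeros on $X$. The poles of this form make up an anticanonical divisor $B$, and $(X,B)$ is called a \emph{cluster type pair}. Among smooth surfaces, the cluster type pairs are the Looijenga pairs~\cite{GHK15}.

The general member of a family of smooth Fano threefolds is rational in $88$ of the $105$ cases. Alves da Silva, Figueroa, Moraga, and Y\'a\~nez~\cite{AFMY26} proved that it is of cluster type in $87$ cases, the exception being the family \No 1.6. Their main result~\cite[Theorem 1.8]{AFMY26} applies to every member of $85$ families, and they also settle the family \No 10.1. They leave open the special members of the families \No 1.3, \No 1.5, \No 1.6, and \No 2.4. Afterwards, Moraga and Oda~\cite{MO26} classified the cluster type boundaries on $\pp^3$ and proved that the cluster type property is constant in equisingular families.

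Our first theorem completes the classification outside the family \No 1.6. We call a pencil of cubic surfaces \emph{diagonal} if, in suitable coordinates, it is spanned by $\sum x_i^3$ and $\sum a_ix_i^3$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth Fano threefold which is not in the family \No 1.6. Then $X$ is of cluster type if and only if the general member of its family is rational and $X$ is neither
\begin{enumerate}
\item[(i)] the blow-up of $\pp^3$ along the base curve of a diagonal pencil of cubics; nor
\item[(ii)] a product $\pp^1\times S$, where $S$ is a del Pezzo surface of degree one and positive coregularity.
\end{enumerate}
\end{theorem}

\subsection{The Mori--Mukai family \No 2.4}
By~\cite[Theorem 7.1]{AFMY26}, the threefolds in (i) are not of cluster type. They depend on one parameter, while the whole family depends on $21$. In Section~\ref{sec:24}, we show that there are no other exceptions. We search for a quartic through the base curve having a triple point with nodal tangent cone, which suffices by~\cite[Proposition 5.2]{AFM26}. If there is none, then the pencil is isotrivial, and a study of its monodromy shows that it is diagonal.

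\subsection{The Mori--Mukai families \No 1.3 and \No 1.5}
These are treated in Section~\ref{sec:13}. For \No 1.3, we keep the boundary fixed and degenerate the threefold until a smooth cubic threefold appears. For \No 1.5, we only combine the irrationality theorem of~\cite{CCKKM26} with~\cite{DK18}. The authors of~\cite{CCKKM26} anticipate that their method also applies to \No 1.3; our argument does not use it.

\subsection{The Mori--Mukai family \No 1.6}
A smooth prime Fano threefold $X$ of genus $7$ is a section of the spinor tenfold $\Sigma\subset\pp^{15}$ by a $\pp^8$. The orthogonal section of the dual tenfold is a smooth curve $\Gamma_X$ of genus $7$ with no $g^1_4$. This curve determines the $\pp^8$ up to the action of ${\rm Spin}(10)$, and $J(X)\simeq J(\Gamma_X)$ as principally polarized abelian varieties~\cite{Muk95,IM07}. So these threefolds are parametrized by an open subset of the $18$-dimensional space $\mathcal M_7$. Let $\mathcal K\subset\mathcal M_7$ be the set of those of cluster type. By~\cite[Theorem 1.7]{AFMY26}, it is not dense.

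Let $\mathcal Z\subset\mathcal M_7$ be the closure of the locus of plane septics with eight double points, seven of which are distinct points of a smooth conic, and the eighth of which is infinitely near to one of these seven.

\begin{theorem}\label{thm:genus7}
The set $\mathcal K$ has dimension $16$. The variety $\mathcal Z$ is an irreducible component of $\overline{\mathcal K}$, and every other component has dimension at most $15$.
\end{theorem}

The proof is in Section~\ref{sec:16}. A torus in $X$ gives a model of $\Gamma_X$ inside $\Gm^2$. By varying the periods of the volume form, we show that a general such model compactifies to a smooth curve on a Looijenga pair whose roots are of type $A$. We then count the moduli of these curves.

Theorem~\ref{thm:genus7} falls short of a full classification in genus $7$. We do not determine the components of dimension at most $15$, nor which special points of $\mathcal Z$ lie in $\mathcal K$.

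\section{Preliminaries}

In this section, we describe tori in prime Fano threefolds and extend them to families. The ground field is $\cc$.

\subsection{Tori in prime Fano threefolds}
Let $X$ be a smooth Fano threefold with ${\rm Pic}(X)=\zz K_X$, and let $(X,B)$ be a cluster type pair with volume form $\Omega$. The affine variety $U=X\setminus B$ has trivial Picard group and only constant units. It follows that $U$ contains the torus $\TT$ as the complement of three prime divisors $D_1,D_2,D_3$, and that $\TT$ has coordinates $x_1,x_2,x_3$ with ${\rm div}_U(x_i)=D_i$; see~\cite[proof of Lemma 8.2]{AFMY26}. We have $\Omega=\dlog x_1\wedge\dlog x_2\wedge\dlog x_3$ up to sign. The log canonical places of $(X,B)$ are the toric divisorial valuations of $\TT$.

\begin{lemma}\label{lem:seed}
For $\{i,j,k\}=\{1,2,3\}$, there is a smooth irreducible curve $\Gamma_i^\circ=\{F_i(x_j,x_k)=0\}\subset\Gm^2$ such that
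\[
U\setminus(D_j\cup D_k)\simeq\{x_ix_i'=F_i(x_j,x_k)\}\subset\mathbb A^2\times\Gm^2 .
\]
If $\Gamma_i$ is the smooth completion of $\Gamma_i^\circ$, then $J(X)\simeq\prod_iJ(\Gamma_i)$ as principally polarized abelian varieties.
\end{lemma}

\begin{proof}
The center of $D_3$ on $\Gm^2\times\mathbb A^1$ lies in $\{x_3=0\}$. Since $\ord_{D_3}\Omega=0$ and $\ord_{D_3}x_3=1$, its log discrepancy on this smooth variety is $2$. So $D_3$ is obtained by blowing up the generic point of a curve $\{x_3=F_3=0\}$. The two varieties in the statement are then normal, affine, and have the same prime divisors. Hence they are isomorphic, and the smoothness of $U$ implies that of $\Gamma_3^\circ$.

For the last claim, we count exceptional divisors as in~\cite{LS24}. Factor $\pp^3\dashrightarrow X$ into blow-ups and blow-downs with smooth centers. A step which creates or removes an irrational divisor, ruled over a curve $Z$, adds or removes the factor $J(Z)$ in the intermediate Jacobian~\cite{CG72}. The other steps do not change it. The divisors which appear on just one of $\pp^3$ and $X$ are the $D_i$ and some toric ones. We conclude by the uniqueness of the decomposition into indecomposable principally polarized factors.
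\end{proof}

\subsection{Equisingular families}
Let $\mathcal X\to T$ be a family of smooth prime Fano threefolds over a smooth variety, and let $\mathcal B$ be a relative anticanonical divisor with complement $\mathcal U$. We call the family \emph{equisingular} if there is a projective birational morphism $\pi\colon\mathcal Y\to\mathcal X$, isomorphic over $\mathcal U$, such that $(\mathcal Y,\pi^{-1}(\mathcal B)_{\rm red})$ is log smooth over $T$. By functorial resolution~\cite{Kol07}, this holds if the family of pairs is \'etale locally trivial.

The next statement is a variant of~\cite[Theorem 1.1]{MO26}. We include a proof because we need the torus itself to move in the family.

\begin{proposition}\label{prop:extend}
Assume that the fiber over $0\in T$ of an equisingular family is a cluster type pair. Over an \'etale neighborhood of $0$, the $x_i$ extend to regular functions on $\mathcal U$ which identify $\mathcal U\setminus\{x_1x_2x_3=0\}$ with $\Gm^3\times T$ and make every fiber a cluster type pair.
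\end{proposition}

\begin{proof}
We may assume that $T$ is affine, that $\Omega$ extends to a relative form with divisor $-\mathcal B$, and that the strata of $\pi^{-1}(\mathcal B)$ have irreducible fibers. On $\mathcal Y$, write $\pi^*\mathcal B=\sum b_jE_j$ and ${\rm div}(\Omega)=\sum(a_j-1)E_j$, with $b_j\geq1$ and $a_j\geq0$. Put $I=\{j\mid a_j=0\}$, and let $v_j$ be the valuation induced by $E_j$ on the central fiber.

The toric valuations of $\TT$ are the monomial valuations along the strata of $\sum_{j\in I}E_j$ in the central fiber. After blowing up such strata, we may assume that each function $v\mapsto v(x_i)$ is linear, and does not change sign, on each cone of monomial valuations. Let $f\in\oo(U_0)$ and $k\geq0$. Then
\begin{equation}\label{eq:cube}
v_j(f)\geq k\sum_i\min\{0,v_j(x_i)\}\ \text{ for all }j\in I
\quad\Longrightarrow\quad
f\in\langle x^u\mid u\in[0,k]^3\cap\zz^3\rangle .
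\end{equation}
Indeed, $v\mapsto v(f)$ is concave on each cone. So the inequality holds for every toric valuation, and this bounds the Newton polytope of $f$.

Fix $i$ and put $n_j=-v_j(x_i)$. Let $G\in|l\pi^*\mathcal B|$ be general, with $l\gg0$. Choose a small rational $\epsilon>0$, and then a large and divisible $m$. Set
\[
\Delta=\sum_{j\in I}\Big(1-\epsilon b_j+\frac{n_j}m\Big)E_j+\frac\epsilon lG .
\]
After shrinking $T$, the pair $(\mathcal Y,\Delta)$ is log smooth over $T$, the coefficients of $\Delta$ lie in $(0,1)$, and $m\Delta$ is integral. Under these conditions, $h^0(Y_t,m(K_{Y_t}+\Delta_t))$ is independent of $t$ by~\cite[Theorem 4.2]{HMX18}. We have
\[
m(K_{\mathcal Y/T}+\Delta)\sim\sum_{j\in I}n_jE_j+\sum_{j\notin I}m(a_j-1+\epsilon b_j)E_j ,
\]
and $x_i$ is a section of this divisor on the central fiber. So $x_i$ extends to $X_i\in\oo(\mathcal U)$ with $\ord_{E_j}X_i\geq v_j(x_i)$ for $j\in I$.

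Let $f\in\oo(\mathcal U)$, and choose $r$ such that $\ord_{E_j}f\geq-r\sum_i|v_j(x_i)|$ for $j\in I$. The function $f\cdot(X_1X_2X_3)^r$ and the monomials $X^u$ with $u\in[0,2r]^3$ are sections of a divisor $N$, supported on $\sum E_j$, whose coefficient at $j\in I$ is $-2r\sum_i\min\{0,v_j(x_i)\}$. By~\eqref{eq:cube}, these monomials restrict to a basis of $H^0(Y_0,N_0)$. By cohomology and base change, they generate the direct image of $\oo(N)$ near $0$. Thus $f$ is a Laurent polynomial in the $X_i$ over a neighborhood of $0$.

Applying this to finitely many generators and shrinking $T$, we get $\oo(\mathcal U)[(X_1X_2X_3)^{-1}]=\oo(T)[X_1^{\pm1},X_2^{\pm1},X_3^{\pm1}]$. The ratio of $\Omega$ and the invariant form of this torus is a unit of $\oo(T)$ times a monomial. The monomial is trivial, as one sees on the central fiber.
\end{proof}

\section{The Mori--Mukai family \texorpdfstring{\No}{No. }2.4}\label{sec:24}

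In this section, $F_t=F+tG$, with $t\in\pp^1$, is a pencil of cubic surfaces with smooth base curve $C$, and $X={\rm Bl}_C\pp^3$. Our goal is the following theorem.

\begin{theorem}\label{thm:24}
The threefold $X$ is of cluster type if and only if the pencil is not diagonal.
\end{theorem}

Every member of the pencil is smooth along the ample curve $C$, so it has isolated singularities. Since $\chi(X)=-14$ and a smooth cubic surface has Euler characteristic $9$, the Milnor numbers of all these singularities add up to $32$.

\subsection{Quartics with a triple point}
A plane cubic is \emph{nodal} if it has an ordinary node. All its singularities are then nodes. The first lemma is a form of~\cite[Proposition 5.2]{AFM26}.

\begin{lemma}\label{lem:triple}
If $C$ lies on a quartic $B$ having a triple point with nodal tangent cone, then $X$ is of cluster type.
\end{lemma}

\begin{proof}
Write $B=\{wT(x,y,z)+Q(x,y,z)=0\}$. The complement of $\{T=0\}$ in $\pp^2$ contains a torus whose volume form $\omega$ has divisor $-\{T=0\}$~\cite[Proposition 1.3]{GHK15}. Trivialize $\oo(1)$ on this torus. Its preimage in $\pp^3\setminus B$ is a torus with third coordinate $wT+Q$. The form $\dlog(wT+Q)\wedge\omega$ has divisor $-B$ on $\pp^3$. It has no zeros on $X$, because $C\subset B$.
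\end{proof}

For $p\in C$, we regard the Hessian determinant $h_p(t)=\Hess(F_t)(p)$ as a binary quartic in $t\in\pp^1$.

\begin{lemma}\label{lem:tests}
The threefold $X$ is of cluster type if one of the following holds:
\begin{enumerate}
\item a member of the pencil has a singular point of type $A_n$; or
\item for some $p\in C$, the quartic $h_p$ has a root of multiplicity exactly two.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), add a general plane through the singular point and apply Lemma~\ref{lem:triple}, as in~\cite[Lemma 3.2]{AFMY26}.

In case (2), take coordinates $(w,u,v,z)$ in which $p=(1,0,0,0)$ and
\[
F=w^2u+wf_2+f_3,\qquad G=w^2v+wg_2+g_3 .
\]
The quartic $vF-uG$ contains $C$, and its terms of order at most three at $p$ are $T=vf_2-ug_2$. On the line $u+tv=0$ we have $T=v(f_2+tg_2)$, and $h_p(t)$ is a constant multiple of the discriminant of $f_2+tg_2$ on this line. So $h_p$ is the branch quartic of the projection of $\{T=0\}$ from its point $u=v=0$. By Salmon's classical theorem, the two basic invariants of $T$ are nonzero constant multiples of those of $h_p$. Thus $T$ is singular and semistable, that is, nodal.
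\end{proof}

\subsection{Isotrivial pencils}
For the rest of this section, we assume that $X$ is \emph{not} of cluster type.

\begin{lemma}\label{lem:models}
All the smooth members of the pencil are isomorphic. If $F_0$ is singular, then near $t=0$ we have $F_t=(\Phi+tw^3)\circ\gamma(t)$, where $\gamma(t)\in{\rm GL}_4$ is holomorphic and $\Phi$ is one of the following forms:
\[
\begin{array}{c|c|c|c}
\text{type}&\Phi&\text{weights of }w,x,y,z&\text{Milnor number}\\ \hline
\text{cone}&\text{a smooth }f(x,y,z)&0,\frac13,\frac13,\frac13&8\\[2pt]
D_4&wx^2+y^3+z^3&0,\frac12,\frac13,\frac13&4\\[2pt]
D_5&wx^2+xz^2+y^2z&0,\frac12,\frac38,\frac14&5\\[2pt]
E_6&wx^2+xz^2+y^3&0,\frac12,\frac13,\frac14&6
\end{array}
\]
\end{lemma}

\begin{proof}
Let $q=(1,0,0,0)$ be a singular point of $F_0$. Then $G(q)\neq0$. By Lemma~\ref{lem:tests}(1), either $F_0$ is a cone or $F_0=wx^2+c(x,y,z)$. In the second case, we may take $c(0,y,z)$ to be $y^3+z^3$, $y^2z$, or $y^3$. For the last two, $xz^2$ occurs in $c$, because the singularity is isolated. After rescaling the coordinates, $G(q)=1$ and $F_0$ equals $\Phi$ plus terms of weight greater than one.

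Put $t=s^{24}$, and let $D(s)$ multiply each coordinate by $t$ raised to its weight. Then $\Psi_s=t^{-1}F_t\circ D(s)$ is holomorphic in $s$, and $\Psi_0=\Phi+w^3$ is a smooth cubic in all four cases. So the rational map from $\pp^1$ to the moduli space of smooth cubic surfaces is a morphism. This space is affine, so the morphism is constant.

The stabilizer of $\Psi_0$ in ${\rm GL}_4$ is finite. Hence $\Psi_s=\Psi_0\circ g(s)$ for a unique holomorphic $g$ with $g(0)=1$. By uniqueness, $g(\zeta s)=D(\zeta)^{-1}g(s)D(\zeta)$ when $\zeta^{24}=1$. Therefore $\gamma=D(s)g(s)D(s)^{-1}$ is a meromorphic function of $t$, and $F_t=(\Phi+tw^3)\circ\gamma$. The entries of $\gamma$ have order at least $-\frac12$ in $t$, so they are holomorphic. Finally, $\det\gamma=\det g$ is a unit.
\end{proof}

A smooth cubic form is, in a unique way, a sum of indecomposable forms in independent sets of variables~\cite{Har75}. A smooth binary cubic is a sum of two cubes. So in four variables the possible types are $4$, $3+1$, and $1+1+1+1$. The last one is the Fermat cubic.

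\begin{lemma}\label{lem:three}
For suitable coordinates on $\pp^3$ and $\pp^1$, one of the following holds:
\begin{enumerate}
\item[(a)] $F_t=f(x,y,z)+t\,g(x,y,z)+tw^3$, where $f$ is smooth and $j(f)\in\{0,1728\}$;
\item[(b)] $F_t=f_t(x,y)+g_t(z,w)$, and neither binary pencil is spanned by two cubes; or
\item[(c)] the smooth members are Fermat cubics, and the monodromy permutes their four summands transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
The smooth members are isomorphic to $\Phi+w^3$ for every $\Phi$ that occurs. For $D_4$, this is the Fermat cubic. For $E_6$, it has type $3+1$, with a ternary summand of $j$-invariant $1728$. For a cone, it is decomposable. For $D_5$, none of its polar quadrics has rank one, so it is indecomposable. Hence, if $D_5$ occurs, then no other type does. This is impossible, since $5\nmid32$.

Group the summands of the smooth members into monodromy orbits. This decomposes the trivial bundle $\oo^4$ over the set of smooth members. In each model $\Phi+tw^3$, the orbits of the local monodromy span constant coordinate subspaces. So the decomposition extends to $\pp^1$. Its projectors are regular on $\pp^1$, hence constant. Thus the pencil is a sum of pencils in independent variables, one for each orbit.

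If no variable splits off, we are in case (b) or (c). Otherwise, place the zero of the coefficient of $w^3$ at $t=0$. Then $F_0=f$ is a cone over a smooth cubic. Suppose that $j(f)\neq0$. Then the smooth members are not Fermat. So there is no member of type $D_4$, and no second cone, since a second cone would be defined by a binary cubic plus $w^3$. Hence $E_6$ occurs, and $j(f)=1728$.
\end{proof}

\subsection{The three cases}
We begin with case (a). The plane pencil $f+tg$ is isotrivial, so $g=\xi(f)$ for a linear vector field $\xi\in\mathfrak{gl}_3$. Let $o$ be a flex of $f$, and let $r$ span the kernel of the Hessian matrix of $f$ at $o$. If $g(o)\neq0$, then there is a point $p=(o,w)\in C$ with $w\neq0$, and
\[
h_p(t)=6tw\Hess(f+tg)(o)=\kappa\,\partial_r^2g(o)\,t^2+O(t^3),\qquad\kappa\neq0 .
\]
By Lemma~\ref{lem:tests}(2), we conclude that
\begin{equation}\label{eq:flex}
g(o)\cdot\partial_r^2g(o)=0\quad\text{at each of the nine flexes of }f .
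\end{equation}

\begin{lemma}\label{lem:1728}
In case (a), we have $j(f)\neq1728$.
\end{lemma}

\begin{proof}
Suppose that $f=y^2z-x^3-xz^2$. Take $o=(0,1,0)$ as the origin of this elliptic curve $E$, so that $r=(1,0,0)$. Then $g(o)=z(\xi o)$ and $\partial_r^2g(o)=-6x(\xi o)$.

For $\chi\in E[3]$, choose $\tau_\chi\in{\rm GL}_3$ which preserves $f$ and induces the translation by $\chi$. These matrices form a basis of $\mathfrak{gl}_3$, and $\tau_\eta^{-1}\tau_\chi\tau_\eta=e(\chi,\eta)\tau_\chi$ for a nondegenerate alternating pairing $e$. Write $\xi=\sum\xi_\chi\tau_\chi$ and $c_\chi=\xi_\chi z(\tau_\chi o)$. Up to a constant, the two factors of~\eqref{eq:flex} at the flex $\tau_\eta o$ are
\[
\sum_{\chi\neq0}c_\chi e(\chi,\eta)\qquad\text{and}\qquad\sum_{\chi\neq0}x(\chi)c_\chi e(\chi,\eta),
\]
where $x(\chi)$ is the affine coordinate of $\chi$. The $c_\chi$ are not all zero, since $w^3$ is not in the pencil. So these are two nonzero functions of $\eta\in E[3]$, with sum zero and with disjoint supports. One of them, say $u$, has a support $\Theta$ with $2\leq|\Theta|\leq4$.

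The other function is obtained from $u$ by the Fourier multiplier $m=x$ or $m=1/x$, where we set $m(0)=0$. The values of $x$ on the four pairs $\pm\chi$ are the roots of $3x^4+6x^2-1$. So the values of $m$ are $\pm a,\pm b$, where $a$ is real, $b$ is purely imaginary, and $a^2/b^2$ is irrational. As these values add up to zero, $\sum_\chi m(\chi)e(\chi,\eta)=3m(\eta)$. Hence the other function is the convolution $\frac13\,m*u$. It vanishes on $\Theta$, so the matrix $(m(\eta-\eta'))_{\eta,\eta'\in\Theta}$ is singular.

This matrix is symmetric, and its zero entries are exactly the diagonal ones. Such a matrix is invertible if $|\Theta|$ is $2$ or $3$. If $|\Theta|=4$, its determinant is
\[
P^2+Q^2+R^2-2PQ-2PR-2QR,\qquad(P,Q,R)=(m_{12}m_{34},\,m_{13}m_{24},\,m_{14}m_{23}).
\]
A set of four points in $E[3]\simeq\mathbb F_3^2$ is a line and a point, or a parallelogram. Up to order, signs of $a$ and $b$, and exchanging $a$ with $b$, the triple $(P,Q,R)$ is then $(-a^2,ab,-ab)$, $(a^2,a^2,-b^2)$, or $(a^2,b^2,ab)$. The corresponding determinants are
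\[
a^2(a^2+4b^2),\qquad b^2(b^2+4a^2),\qquad(a^2+b^2+ab)(a^2+b^2-3ab).
\]
None of them vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{lem:j0}
In case (a), the pencil is diagonal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:1728}, we may write $f=x_1^3+x_2^3+x_3^3$ and $g=\sum_{i,j}a_{ij}x_i^2x_j$. Let $\{i,j,k\}=\{1,2,3\}$. At the flexes on the line $x_k=0$, condition~\eqref{eq:flex} reads
\[
(a_{ii}-a_{jj}-\omega a_{ij}+\omega^2a_{ji})(a_{ki}-\omega a_{kj})=0\qquad\text{whenever }\omega^3=1 .
\]
The second factor vanishes for three, one, or none of the values of $\omega$. So each $k$ satisfies one of the following conditions:
\begin{enumerate}
\item[(0)] $a_{ki}=a_{kj}=0$;
\item[(1)] $a_{ij}=a_{ji}=0$ and $a_{ii}=a_{jj}$; or
\item[(2)] $a_{ki}^3=a_{kj}^3\neq0$ and $a_{ij}^3=-a_{ji}^3\neq0$.
\end{enumerate}
If one index satisfies (2), then the others satisfy neither (0) nor (1), so they satisfy (2). This gives the contradiction
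\[
a_{12}^3=a_{13}^3=-a_{31}^3=-a_{32}^3=a_{23}^3=a_{21}^3=-a_{12}^3 .
\]

Suppose that the pencil is not diagonal, say $a_{31}\neq0$. Then $k=3$ satisfies (1), and $k=2$ satisfies (0). If $a_{13}=0$, then $x_3^2$ divides $g-a_{11}f$, and a member of the pencil is singular along a line. So $a_{13}\neq0$, the index $k=1$ satisfies (1), and
\[
g-a_{11}f=x_1x_3(a_{13}x_1+a_{31}x_3).
\]
After renaming the variables, the pencil is spanned by $x^3+y^3+z^3$ and $xy(ax+by)+w^3$, with $ab\neq0$.

Now $z$ splits off as well, so we can repeat the argument with the two cones exchanged. It shows that $x^3+y^3$ is divisible by the product of the Fermat coordinates of $xy(ax+by)$. This product is proportional to the Hessian $a^2x^2+abxy+b^2y^2$, which divides $a^3x^3-b^3y^3$. Hence $a^3=-b^3$, and we may assume that
\[
F_t=x^3+y^3+z^3+t\big(xy(x-y)+w^3\big).
\]
Up to a constant,
\[
h_p(t)=t\,zw\big(9xy-3t(x^2-y^2)-t^2(x^2-xy+y^2)\big).
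\]
The discriminant of the last factor is $9(x^4+4x^3y-6x^2y^2+4xy^3+y^4)$, which is coprime to $xy(x-y)(x^3+y^3)$. At a point $p\in C$ over one of its roots, we have $zw\neq0$, and the last factor has a double root different from $0$ and $\infty$. This contradicts Lemma~\ref{lem:tests}(2).
\end{proof}

\begin{lemma}\label{lem:22}
Case (b) does not occur.
\end{lemma}

\begin{proof}
Since $C$ is smooth, both binary pencils are base point free, and $f_t$ and $g_t$ never have multiple roots for the same $t$. The triple cover of $\pp^1$ defined by $f_t$ has a simple ramification point. So we can choose coordinates such that
\begin{equation}\label{eq:binary}
f_0=x^2(y+\delta x),\qquad f_\infty=y^3+\gamma x^3 .
\end{equation}
The binary quadric $t\mapsto\Hess(f_t)(1,0)$ is nonzero and has a double root at $\infty$. Let $t'$ be the parameter with $f_{t'}(1,0)=0$. Each root of $g_{t'}$, suitably scaled, gives a point $p=(1,0,z,w)\in C$, and $h_p(t)=\Hess(f_t)(1,0)\Hess(g_t)(z,w)$. By Lemma~\ref{lem:tests}(2),
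\begin{equation}\label{eq:roots}
\Hess(g_\infty)\ \text{ vanishes at every root of }\ g_{t'} .
\end{equation}

Suppose that some $f_t$ is a cube. It can only be $y^3$, so $\gamma=0$ and $t'=\infty$. Then $g_\infty$ has three distinct roots, contradicting~\eqref{eq:roots}. By symmetry, no $g_t$ is a cube either. So $\Hess(g_\infty)\neq0$, and~\eqref{eq:roots} forces $g_{t'}=z^2w$ and $g_\infty=z^3+w^3$ up to scaling, in suitable coordinates. This is the normal form~\eqref{eq:binary} for the second pencil, with $\delta=0$. Exchanging the two pencils in~\eqref{eq:roots}, we find that $\Hess(f_\infty)$ vanishes at the three distinct roots of $f_{t'}$. Hence $f_\infty$ is a cube, a contradiction.
\end{proof}

\begin{lemma}\label{lem:4}
Case (c) does not occur.
\end{lemma}

\begin{proof}
The summands of the members are parametrized by a connected smooth curve $Z$, with a morphism $\pi\colon Z\to\pp^1$ of degree four. Each $\zeta\in Z$ gives a linear form $l_\zeta$ up to scale. Let $L$ be the hyperplane class of the morphism $\zeta\mapsto[l_\zeta]$, and let $A=\pi^*\oo(1)$.

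The singular members are cones or have type $D_4$. The morphism $\pi$ is unramified over the cones. Over a member of type $D_4$ it has a single simple ramification point, because
\begin{equation}\label{eq:ram}
wx^2+tw^3=\frac{(x+sw)^3-(x-sw)^3}{6s},\qquad s^2=3t .
\end{equation}
So there are $2g(Z)+6$ members of type $D_4$. Counting Milnor numbers, there are $1-g(Z)$ cones. By Lemma~\ref{lem:models}, $\Hess(F_t)$ is the product of the four forms $l_\zeta$ over $t$, times a factor with simple zeros at the cones and no other zeros. As $\Hess(F_t)$ has degree four in $t$, we get
\[
\deg L=3+g(Z),\qquad g(Z)\in\{0,1\}.
\]

Let $\rho\in Z$ be a ramification point, and write its fiber as $2\rho+\zeta'+\zeta''$.

\smallskip
\noindent\textit{Claim:} Up to exchanging $\zeta'$ and $\zeta''$, the class $L-3\rho-\zeta'$ is effective.
\smallskip

Use the model of Lemma~\ref{lem:models} at $\pi(\rho)=0$, in coordinates where $\gamma(0)=1$. To first order, $\gamma(t)$ sends $w,x,y,z$ to $w+tm_0$, $x+tm_1$, $y+tm_2$, $z+tm_3$, for linear forms $m_i$. Let $m_{iy}$ be the coefficient of $y$ in $m_i$, and likewise for the other variables. Then
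\[
G=w^3+x^2m_0+2wxm_1+3y^2m_2+3z^2m_3 .
\]
The coefficient of $t^2wyz$ in $F_t$ is zero. This gives
\begin{equation}\label{eq:second}
m_{1y}m_{1z}+3(m_{2w}m_{2z}+m_{3w}m_{3y})=0 .
\end{equation}
Fix $\omega$ with $\omega^3=1$, and substitute $y=v+u$ and $z=-\omega(v-u)$. Then
\[
F_0=6v^2u+2u^3+wx^2,\qquad G=\kappa v^3+v^2G_1+vG_2+G_3,
\]
where the $G_i$ are forms in $u,w,x$, and $\kappa=3(m_{2y}-m_{3z}-\omega m_{2z}+\omega^2m_{3y})$. The quartic $(\kappa v+G_1)F_0-6uG$ contains $C$ and is linear in $v$. The coefficient of $v$ is $\kappa(2u^3+wx^2)-6uG_2$, which equals
\[
w\big(\kappa x^2-12(m_{1y}-\omega m_{1z})ux-36(m_{2w}-\omega^2m_{3w})u^2\big)+(\text{a cubic in }u,x).
\]
By Lemma~\ref{lem:triple}, its singular point $u=x=0$ is not a node. Hence
\[
(m_{1y}-\omega m_{1z})^2+\kappa\,(m_{2w}-\omega^2m_{3w})=0
\]
for all three values of $\omega$. So the coefficients of $1,\omega,\omega^2$ in this expression vanish separately. By~\eqref{eq:second}, the coefficient of $\omega$ is $-m_{1y}m_{1z}$. We may therefore assume that $m_{1y}=0$.

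Evaluate $l_\zeta$ at the point $(w,x,y,z)=(0,0,1,0)$. This gives a section of $L$, which is nonzero where $l_\zeta=y$ and vanishes where $l_\zeta=z$. By~\eqref{eq:ram}, near $\rho$ it equals $tm_{1y}+O(s^3)=O(s^3)$. This proves the claim.

\smallskip
The claim gives $g(Z)=1$ and $L\sim3\rho+\zeta'$. Thus $\eta:=L-A\sim\rho-\zeta''$ is a nonzero element of ${\rm Pic}^0(Z)$, independent of $\rho$. There are no cones. So the summands of $F_t$ define a rational section of $A-3L$ whose divisor, by~\eqref{eq:ram}, is minus the ramification divisor $R\sim2A$. Hence $\eta$ has order three.

Let $\tau$ be the translation by $-\eta$. We have $\pi\circ\tau\neq\pi$, since $3\nmid4$. The divisor where these two morphisms agree lies in $|A+\tau^*A|$ and contains the eight points of $R$. So it equals $R$, and $\tau^*A\sim A$. This means that $4\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:24}]
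If $X$ is not of cluster type, then the pencil is diagonal by Lemmas~\ref{lem:three}, \ref{lem:j0}, \ref{lem:22}, and~\ref{lem:4}. Conversely, a diagonal pencil with smooth base curve is spanned by $\sum x_i^3$ and $\sum a_ix_i^3$ with the $a_i$ distinct and nonzero. For such a pencil, $X$ is not of cluster type by~\cite[Theorem 7.1]{AFMY26}.
\end{proof}

\section{The Mori--Mukai families \texorpdfstring{\No}{No. }1.3 and \texorpdfstring{\No}{No. }1.5}\label{sec:13}

In this section, we exclude all the members of these two families and deduce Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:13}
No smooth Fano threefold in the families \No 1.3 and \No 1.5 is of cluster type.
\end{theorem}

\begin{proof}
The family \No 1.5 consists of the Gushel--Mukai threefolds. Every smooth ordinary one is irrational~\cite[Section 5]{CCKKM26}. A smooth special one has an ordinary period partner of dimension three, and is birational to it~\cite[Sections 3 and 4]{DK18}. So no member is rational.

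Let $X=\{Q=F=0\}\subset\pp^5$ be a smooth intersection of a quadric and a cubic. Suppose that $B=X\cap\{x_0=0\}$ is a cluster type boundary. Let $\bar Q$ and $\bar F$ be the restrictions of $Q$ and $F$ to $x_0=0$. A general cubic containing $X$ is smooth, so we may assume that $\bar F$ has isolated singularities. Then $\{L=\bar F=0\}\subset\pp^4$ is a smooth cubic surface for a general linear form $L(x_1,\dots,x_5)$. Consider the family
\[
X_s=\{\bar Q+x_0(L+s^2L')=\bar F+s^3x_0^3+s^4x_0Q'=0\},
\]
where the linear form $L'$ and the quadric $Q'$ are chosen so that $X_1=X$. Every member contains $B$ as a hyperplane section.

Near $s=1$, the family of pairs $(X_s,B)$ is \'etale locally trivial. This is clear at a smooth point of $B$. At a singular point, $B$ has embedding dimension three. There we choose three functions which embed $B$ locally in $\mathbb A^3$, pull them back to $B\times\mathbb A^1$, and extend them to the total space. Together with $s$, they are \'etale coordinates which trivialize the family. By Proposition~\ref{prop:extend}, the geometric generic fiber is rational.

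Blow up the point $(1,0,\dots,0)$ of $X_0$ in the total space. The exceptional divisor is the smooth cubic threefold $V=\{L=\bar F+s^3=0\}$, and it has multiplicity one in the fiber over $s=0$. By Matsusaka's theorem~\cite[Theorem IV.1.6]{Kol96}, the reduced components of a normal degeneration of a geometrically ruled variety are ruled. So $V$ is birational to the product of $\pp^1$ and a surface. Since $V$ is unirational, this surface is rational. Thus $V$ is rational, which contradicts~\cite{CG72}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $17$ families whose general member is irrational. In $15$ of them, every member is irrational; see~\cite[Appendix B]{AFMY26}. The other two are covered by Theorem~\ref{thm:13}. In the remaining families other than \No 1.6, \No 2.4, and \No 10.1, every member is of cluster type~\cite[Theorem 1.8]{AFMY26}. By the discussion after that theorem, a member $\pp^1\times S$ of \No 10.1 is of cluster type exactly when $S$ has coregularity zero. The family \No 2.4 is covered by Theorem~\ref{thm:24}.
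\end{proof}

\section{The Mori--Mukai family \texorpdfstring{\No}{No. }1.6}\label{sec:16}

In this section, we prove Theorem~\ref{thm:genus7}. The first three subsections bound $\mathcal K$ from above, and the last one shows that the bound is attained.

\subsection{Deformations of the pair}
Let $(X,B)$ be a cluster type pair with $X$ in the family \No 1.6. Let $\pi\colon Y\to X$ be a log resolution which is an isomorphism over $U$, and put $E=\pi^{-1}(B)_{\rm red}$.

\begin{lemma}\label{lem:vanishing}
We have $R^1\pi_*\Omega^2_Y(\log E)=0$.
\end{lemma}

\begin{proof}
The singular locus $Z$ of $B$ is the disjoint union of some Du Val points and either one cusp or one line $\ell$. See~\cite[Lemma 8.10]{AFMY26} and the first paragraph of the proof of~\cite[Proposition 8.6]{AFMY26}, neither of which uses that $X$ is general.

Higher direct images of logarithmic forms do not depend on the log resolution. So we may assume that $\pi$ is an isomorphism outside $Z$. Write $E=S+E'$, where $S$ is the strict transform of $B$, and put $C=E'|_S$. The residue along $S$ gives an exact sequence
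\[
\pi_*\Omega^1_S(\log C)\xrightarrow{\ \delta\ }R^1\pi_*\Omega^2_Y(\log E')\to R^1\pi_*\Omega^2_Y(\log E)\to R^1\pi_*\Omega^1_S(\log C).
\]

We first show that the last term vanishes. Let $B^\nu$ be the normalization of $B$, and let $Z^\nu$ be the preimage of $Z$. Since $B$ is Gorenstein and semi-log canonical, the germ of $(B^\nu,Z^\nu)$ at a point of $Z^\nu$ is a smooth curve on a smooth surface, a toric surface with its boundary, a Du Val point, or a cusp. The first case is trivial. In the second, $\Omega^1(\log C)$ is a trivial bundle on a toric resolution. The third is the local vanishing theorem for rational surface singularities~\cite{MOP20}. On the minimal resolution of a cusp, Hirzebruch's toric description shows that $\Omega^1(\log C)$ is a sum of two flat line bundles $M$ with nontrivial monodromy around the cycle $C$. For $j\geq0$, the bundle $M(-jC)|_C$ is nef and nontrivial, so it has no $H^1$. We conclude by the theorem on formal functions.

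It remains to show that $\delta$ is surjective. We compute its target on the blow-up of $Z$. Locally over a component of codimension $c$, we have $\Omega^1(\log E')\simeq\oo(E')^{c}\oplus\oo^{3-c}$. So the target is zero at the isolated points of $Z$, and the residue along $E'$ identifies it with $\oo_\ell$ along $\ell$. At a general point of $\ell$, the surface $B$ has normal crossings, and $\delta$ is a nonzero constant times the sum of the residues on the two branches. Over any point of $\ell$, choose a germ of a regular function on $B^\nu$ whose zero set is $Z^\nu$. Its logarithmic differential has constant positive residues, so $\delta$ maps it to a unit.
\end{proof}

\begin{proposition}\label{prop:versal}
The pair $(X,B)$ is a fiber of an equisingular family over a smooth variety $T$ with the following property. For every $t\in T$, the space $F^2H^3(U_t,\cc)$ is spanned by $\Omega_t$ and its Gauss--Manin derivatives $\nabla_\xi\Omega$, with $\xi$ tangent to $T$ at $t$.
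\end{proposition}

\begin{proof}
Take $\pi$ to be functorial, so that vector fields tangent to $B$ lift to $Y$. Then contraction with $\Omega$ identifies $T_X(-\log B)$ with $\pi_*\Omega^2_Y(\log E)$. By Lemma~\ref{lem:vanishing} and the Leray spectral sequence,
\[
H^1(X,T_X(-\log B))\simeq{\rm Gr}_F^2H^3(U),\qquad H^2(X,T_X(-\log B))\hookrightarrow{\rm Gr}_F^2H^4(U).
\]
As $U$ is affine, $H^4(U)=0$. So the locally trivial deformations of $(X,B)$ are unobstructed. They lift to $(Y,E)$ by functoriality. By Artin approximation, there is an equisingular family over a smooth variety which realizes all of them to first order. Modulo $F^3=\cc\Omega$, the class $\nabla_\xi\Omega$ is the contraction of $\Omega$ with the Kodaira--Spencer class of $\xi$. This proves the property at the given fiber, and the property is open.
\end{proof}

\subsection{From tori to Looijenga pairs}
A \emph{Looijenga pair} $(S,C)$ is a smooth projective rational surface with a singular nodal anticanonical curve. Let $\Lambda(S,C)\subset{\rm Pic}(S)$ be the orthogonal complement of the components of $C$. We say that $(S,C)$ has \emph{type $A$} if $C$ supports a nef and big divisor and $\Lambda(S,C)$ does not contain the root lattice $D_4$.

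\begin{proposition}\label{prop:typeA}
In the family of Proposition~\ref{prop:versal}, for general $t$ the curve $\Gamma_{X_t}$ embeds in the surface of a Looijenga pair of type $A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:extend}, the torus extends to the family. By Lemma~\ref{lem:seed} and the Torelli theorem, one of the three curves, say $\Gamma_3$, is isomorphic to $\Gamma_t:=\Gamma_{X_t}$. After a dominant \'etale base change, we get a family of smooth curves $\Gamma_t^\circ=\{F_t(x_1,x_2)=0\}\subset\Gm^2$ whose punctures form disjoint sections. We replace $T$ by $T\times\Gm^2$, in order to include their translates.

At a puncture $P$, write $(\ord_Px_1,\ord_Px_2)=\mu\,(n_1,n_2)$, with $(n_1,n_2)$ primitive and $\mu>0$. Let $c(P)$ be the value of $x_1^{n_2}x_2^{-n_1}$ at $P$. The ray $(n_1,n_2)$ and the number $c(P)$ specify the point where this branch meets the toric boundary. We call $P$ a \emph{pole} if $n_1<0$ or $n_2<0$.

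Put $\omega=\dlog x_1\wedge\dlog x_2$. A tangent vector $\xi$ to $T$ gives a normal vector field along $\Gamma_t^\circ$. Its contraction with $\omega$ is a $1$-form $\alpha_\xi$ on $\Gamma_t$ with at most simple poles at the punctures, and
\begin{equation}\label{eq:res}
\Res_P\alpha_\xi=\mu\,\partial_\xi\log c(P).
\end{equation}

\smallskip
\noindent\textit{Step 1: Every $1$-form $\alpha$ on $\Gamma_t$ whose only singularities are simple poles, located at poles, equals some $\alpha_\xi$.}
\smallskip

Let $\Gamma'$ be the complement of the poles in $\Gamma_t$. It is finite over $\mathbb A^2$, and $x_1,x_2$ are regular on $D_3$. So a resolution $\widetilde D$ of $D_3$ maps to $\Gamma'$. Pull back $\alpha$ to $\widetilde D$, and apply the Gysin map $H^1(\widetilde D)(-1)\to H^3(U_t)$. We get a class $\widetilde\alpha\in F^2H^3(U_t)$ which restricts to zero on $\TT$. The restriction of $\Omega$ to $\TT$ is nonzero and flat. Hence $\widetilde\alpha=\nabla_\xi\Omega$ for some $\xi$, by Proposition~\ref{prop:versal}.

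We integrate this equality over the standard cycles of local mirror symmetry. Let $\gamma$ be a $1$-cycle on $\Gamma_t^\circ$ which bounds a $2$-chain $\tau$ in $\Gm^2$. The part of $\{x_3x_3'=F_t,\ |x_3|=|x_3'|\}$ over $\tau$ is a $3$-cycle $\sigma$ in $U_t$, because its circles collapse over $\gamma$. The intersection of $\sigma$ with $D_3$ is homologous to $\pm\gamma$, and $\int_\sigma\Omega=\pm2\pi i\int_\tau\omega$. Differentiating along $\xi$, we obtain
\[
\int_\gamma\alpha=\kappa\int_\gamma\alpha_\xi
\]
for a nonzero constant $\kappa$ independent of $\gamma$. So $\alpha-\kappa\alpha_\xi$ is cohomologous on $\Gamma_t^\circ$ to a combination of $\dlog x_1$ and $\dlog x_2$. It is equal to this combination, since logarithmic forms inject into cohomology. These two forms come from translations, and Step 1 follows.

\smallskip
\noindent\textit{Step 2: Construction of the pair.}
\smallskip

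For two distinct poles, apply Step 1 to a form with residues $1$ and $-1$ at them. By~\eqref{eq:res}, the two poles give distinct points of the toric boundary when $t$ is general.

Let $T'\subset T$ be a component of a general fiber of the map $t\mapsto(c(P))_P$. By~\eqref{eq:res} and Step 1, the $\alpha_\xi$ with $\xi$ tangent to $T'$ are exactly the holomorphic forms on $\Gamma_t$.

Let $S_1$ be a smooth projective toric surface which dominates $\pp^1\times\pp^1$ and whose fan contains the rays of all the punctures. Blow up the points where the curve meets the boundary, and repeat until their strict transforms are disjoint. Each center is a smooth point of the strict transform of the boundary. So the resulting surface $\widehat S$ is the same for all $t$ in a dense open subset of $T'$. The morphism $f_t\colon\Gamma_t\to\widehat S$ is an embedding away from the punctures, and $\omega$ is regular and nowhere zero near its image.

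We now use the usual tangent space argument for Severi varieties. For a puncture $P$, the point $f_t(P)$ moves on a fixed exceptional curve $Z$. Suppose that $f_t$ is not transverse to $Z$ at $P$ for general $t\in T'$, or that $f_t(P)$ is constant. Then every holomorphic form vanishes at $P$, which is impossible. Suppose that $f_t(P)=f_t(P')$ for general $t\in T'$, with $P\neq P'$. Then a holomorphic form vanishes at $P$ if and only if it vanishes at $P'$. This is also impossible, since $\Gamma_t$ is not hyperelliptic. Thus, for general $t$, the map $f_t$ is an embedding, and it is transverse to the exceptional locus at smooth points of that locus.

Over the boundary point of a pole, there is only one puncture. So $\Gamma_t$ meets the exceptional chain over that point once, on its last curve. Contract all these chains. The curve stays smooth. We obtain a Looijenga pair $(S,C)$, which is a blow-up of $S_1$ at points of boundary divisors whose rays lie in the closed positive quadrant.

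\smallskip
\noindent\textit{Step 3: The pair $(S,C)$ has type $A$.}
\smallskip

The pull-back $N$ of $\{x_1=\infty\}+\{x_2=\infty\}$ is nef, big, and supported on $C$. Let $r\in\Lambda(S,C)$ satisfy $r^2=-2$. Write $r=r_0-\sum c_jE_j$, where $r_0$ is pulled back from $S_1$ and the $E_j$ are the exceptional classes. The degree $k_n$ of $r_0$ on the toric divisor with primitive ray $n$ is the sum of the $c_j$ over that divisor. Moreover, $\sum k_nn=0$.

Suppose that $r_0\neq0$. Any two rays of the quadrant are linearly independent, so at least three of the $k_n$ are nonzero. Also $r_0\cdot N=0$, so $r_0^2<0$. This gives $r^2\leq-4$, a contradiction. Hence $r=E_i-E_j$. Such roots form a system of type $A$, which does not contain $D_4$.
\end{proof}

\subsection{Curves of genus seven on Looijenga pairs}

\begin{proposition}\label{prop:count}
The variety $\mathcal Z$ is irreducible of dimension at most $16$. The smooth curves of genus $7$ with no $g^1_4$ which lie on a Looijenga pair of type $A$ are contained in the union of $\mathcal Z$ and countably many subvarieties of $\mathcal M_7$ of dimension at most $15$.
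\end{proposition}

\begin{proof}
Let $\Gamma\subset S$ be such a curve. It has no $g^2_6$, since a $g^2_6$ in genus $7$ gives a $g^1_4$. Contracting a $(-1)$-curve of degree at most one on $\Gamma$ keeps $\Gamma$ smooth and preserves type $A$. So we may assume that there are no such curves.

Write $K=K_S$, $e=\Gamma\cdot C$, and $d=e-K^2$, and let $n$ be the number of components of $C$. We have $\Gamma^2=12+e$. Also $e>0$, because $C$ supports a big divisor. Thus $\dim|\Gamma|=6+e$. The deformations of $(S,C)$ are unobstructed, and $-\chi(T_S(-\log C))=10-K^2-n$~\cite{Fri15}. The automorphism group of $(S,C,\Gamma)$ is finite. So the triples of a given deformation type depend on at most
\[
(10-K^2-n)+(6+e)=16+d-n
\]
moduli. There are countably many deformation types, so we may assume that $n\leq d$.

The divisor $M=2K+\Gamma$ is nef. Otherwise, by the cone theorem, there would be a $(-1)$-curve of degree at most one on $\Gamma$, or a ruling of degree at most three on $\Gamma$, or $S$ would be $\pp^2$. All three are impossible. Hence $A=K+\Gamma=\frac12(M+\Gamma)$ is nef and big. Kawamata--Viehweg vanishing and Riemann--Roch give
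\[
h^0(M)=7-d,\qquad A\cdot M=12-2d,\qquad\Gamma\cdot M=24-4d-M^2 .
\]
In particular, $d\leq6$. Note that $H^0(M)$ injects into $H^0(M|_\Gamma)$. If $d=6$, then $M=0$, and any ruling of $S$ has degree four on $\Gamma\sim-2K$. If $d=5$, then $|M|$ cuts a pencil of degree at most four on $\Gamma$. So $d\leq4$.

Contracting a $(-1)$-component of $C$ does not change $\Lambda(S,C)$. If $C$ is irreducible and $K^2=1,2,3,4$, then $\Lambda(S,C)=K^\perp$ is $E_8,E_7,E_6,D_5$, respectively. So $C$ cannot be contracted to an irreducible curve of self-intersection between $1$ and $4$.

\smallskip
\noindent\textit{Case 1: $d\leq3$.}
\smallskip

If $K^2\geq1$, then $|-K|$ cuts on $\Gamma$ a series of degree $e$ and dimension at least $K^2$. This gives a $g^1_{d+1}$, which is impossible. So $K^2\leq0$ and $e\leq3$. As $C$ supports a nef and big divisor, $n\geq2$. A component with nonnegative self-intersection would move in a pencil of degree at most three on $\Gamma$, so there is none. At most one component is a $(-1)$-curve, since each of these has degree at least two on $\Gamma$.

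The intersection matrix of $C$ is not negative semidefinite, $n\leq3$, and $C^2\leq0$. This leaves only the cycles with self-intersections $(-1,-3)$, $(-1,-2,-3)$, and $(-1,-2,-4)$. They contract to irreducible curves of self-intersection $1$, $2$, and $1$. So this case does not occur.

\smallskip
\noindent\textit{Case 2: $d=4$.}
\smallskip

Now $M^2=K^2$ and $K\cdot M=K^2-4$, and $|M|$ cuts a net of degree $8-M^2$ on $\Gamma$. So $M^2\leq1$. If $M^2=0$, then $M$ is twice the fiber of a ruling, and this fiber has degree four on $\Gamma$. Hence $M^2=K^2=1$, and $|M|$ presents $S$ as the blow-up of $\pp^2$ at eight points, possibly infinitely near. With exceptional classes $E_1,\dots,E_8$, we have
\[
\Gamma\sim M+2C\sim7M-2\sum E_i,\qquad\dim|\Gamma|=11 .
\]

If $C$ is nef, then it is irreducible or a cycle $(-1,-2,\dots,-2)$. It contracts to an irreducible curve of self-intersection $n\leq4$, which is impossible. So some component $Q$ satisfies $C\cdot Q<0$. From $\Gamma\cdot Q\geq0$ and $M\cdot Q\leq3$, we get $C\cdot Q=-1$ and $M\cdot Q\geq2$. The multiplicities of an irreducible cubic at eight points add up to at most nine. So $Q$ is a smooth conic through seven of the points, say $Q\sim2M-E_1-\dots-E_7$. The rest of the cycle is $R=C-Q\sim M-E_8$.

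Suppose that $R$ is nef. Then it is a fiber of a ruling, with at most three components. Contract $S$ to a minimal model of this ruling, with exceptional classes $E'_1,\dots,E'_7$. At least five of them do not lie in the fiber $R$. For these, the classes $E'_i-E'_j$ and $R-E'_i-E'_j$ span a lattice $D_5\subset\Lambda(S,C)$, a contradiction.

So $R$ has a component $Z$ with $R\cdot Z<0$. It is a fixed component of $|R|$. Since $h^0(R)\geq2$ and $\Gamma\cdot R=5$, we must have $\Gamma\cdot Z=0$. Also $C\cdot Z\geq0$, because $M\cdot Z\leq1$. It follows that $M\cdot Z=C\cdot Z=0$, and therefore $Z\sim E_i-E_8$ for some $i\leq7$. In other words, the eighth point is infinitely near to one of the seven points of the conic.

When these seven points are distinct, the surfaces form an irreducible family with $4+1$ moduli. The smooth members of $|\Gamma|$ then form an irreducible family with at most $16$ moduli, whose closure is $\mathcal Z$. When the seven points are not distinct, there are at most $15$ moduli.
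\end{proof}

\subsection{A family of dimension sixteen}
We use two known results. First, let $Y\to X$ be the blow-up of any line $\ell$, with exceptional divisor $E$, and let $H$ be the pull-back of $-K_X$. After flopping the $K_Y$-trivial curves, the pencil $|H-2E|$ becomes a fibration $Y^+\to\pp^1$ into del Pezzo surfaces of degree five~\cite[Section 8]{Pro25}.

Second, we use~\cite[Proposition 2.16]{AFMY26}. Consider a log Calabi--Yau threefold pair of index one with a Fano type fibration to $\pp^1$. It is of cluster type if the general fiber is a smooth del Pezzo surface of degree at least five, the boundary has a unique horizontal component, this component restricts to an irreducible nodal curve on the general fiber, and the induced pair on the base is $(\pp^1,0+\infty)$.

\begin{proposition}\label{prop:exist}
We have $\dim\mathcal K\geq16$.
\end{proposition}

\begin{proof}
\textit{Step 1: The threefolds.}
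Near a point $p$, the tenfold $\Sigma$ is parametrized by $[1:a_{ij}:P_1:\dots:P_5]$. Here $(a_{ij})$ is a skew-symmetric $5\times5$ matrix, and $P_k$ is its Pfaffian omitting the index $k$. Put $x=a_{12}$, $y=a_{14}$, $z=a_{34}$, and $q=xz-y^2$. Let $X$ be the linear section obtained by setting
\begin{equation}\label{eq:seven}
a_{23}+y,\quad a_{15}-z,\quad a_{13},\quad a_{24},\quad a_{25},\quad a_{35},\quad a_{45}
\end{equation}
equal to general linear combinations of the $P_k$. This is a general $\pp^8$ containing the $\pp^3$ where the forms~\eqref{eq:seven} and the $P_k$ vanish.

The scheme $\Sigma\cap\pp^3$ is $\{q=yz=z^2=0\}$, a triple structure on the line $\ell=\{y=z=0\}$. Its embedding dimension is three at $p$ and two elsewhere. So, for $X$, being singular is a condition of codimension one at $p$, and of codimension two at any other given point of $\ell$. Together with Bertini's theorem, this shows that $X$ is smooth. The plane $z=0$ in $\pp^3$ is tangent to $X$ along $\ell$, so $N_{\ell/X}\simeq\oo(1)\oplus\oo(-2)$.

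The functions $x,y,z$ are local coordinates on $X$ at $p$. Let $c_1$ and $c_2$ be the coefficients of $P_5$ in $a_{45}$ and $a_{35}$. We will expand
\begin{gather*}
P_1=a_{23}a_{45}-a_{24}a_{35}+a_{25}z,\qquad P_2=a_{13}a_{45}-ya_{35}+a_{15}z,\\
P_3=xa_{45}-ya_{25}+a_{15}a_{24},\qquad P_4=xa_{35}-a_{13}a_{25}+a_{15}a_{23},\\
P_5=xz-a_{13}a_{24}+ya_{23}.
\end{gather*}

\smallskip
\noindent\textit{Step 2: The threefold $X$ is of cluster type.}
The linear forms $P_1$ and $P_2$ vanish doubly along $\ell$, so they span the pencil $|H-2E|$. Let $B\subset X$ be a general member, and let $F\subset Y$ be the corresponding divisor. Let $v$ be the monomial valuation with weights $(1,3,5)$ on $(x,y,z)$. The formulas above show that $P_5$ has initial form $q$, that $v(P_3),v(P_4)\geq7$, and that
\[
P_1=-c_1yq+(\text{weight}\geq10),\qquad P_2=-c_2yq+(\text{weight}\geq10).
\]
The pair $(\mathbb A^3,\{yq=0\})$ is log canonical, since its boundary is the cone over a nodal cubic. Hence $(X,B)$ is log canonical at $p$, and $v$ is a log canonical place. Moreover, $v(c_2P_1-c_1P_2)>v(B)$.

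We have $E\simeq\mathbb F_3$. Let $s$ be its negative section and $f$ a fiber. Then $F|_E\sim2s+5f$ and $F\cdot s=-1$. The flopping curves are $s$ and the strict transforms of the lines meeting $\ell$, and they contain the base locus of $|F|$. Since $(Y,E+F)$ is log canonical over a neighborhood of $p$, the curve $s$ has multiplicity one in $F|_E$. So $F|_E=s+R$, where $R\sim s+5f$ moves in a pencil without fixed components. Thus $R$ is a smooth section, and $R\cdot s=2$. The center of $v$ on $Y$ is a node of $s+R$. So $R$ meets $s$ transversally at two points. By inversion of adjunction, $(Y,E+F)$ is log canonical near $E$.

The threefold $X$ is an intersection of quadrics and contains no plane. So no other line of $X$ lies in the plane tangent along $\ell$. This means that the other flopping curves meet $E$ outside $s$, at smooth points of $F$. Hence $F$ is normal. It is also rational, so every anticanonical divisor on its minimal resolution is connected. It follows that $F$ has only Du Val singularities outside $E$. Therefore $(Y,E+F)$ is a log Calabi--Yau pair of index one, and so is its transform $(Y^+,E^++F^+)$.

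The divisor $E^+$ cuts on the general fiber $F^+$ the transform of $R$. This is an irreducible rational anticanonical curve, and it is nodal by adjunction. There are log canonical places over two points of $\pp^1$, namely $F^+$ and $v$. So the induced pair on the base is $(\pp^1,0+\infty)$, and $(Y^+,E^++F^+)$ is of cluster type. Since $E$ is a log canonical place of $(X,B)$, the same holds for $(X,B)$.

\smallskip
\noindent\textit{Step 3: The line $\ell$ is an isolated singular point of the Hilbert scheme of lines.}
Now give $(x,y,z)$ the weights $(1,2,3)$. Then $P_5=q$ and $P_3=c_1xq$ up to terms of weight at least $6$, and
\[
P_4-\frac{c_2}{c_1}P_3=-yz+\lambda x^2q+\lambda'xyz+\lambda''yq+(\text{weight}\geq7).
\]
Here $\lambda=c_1\lambda_3+c_2\lambda_4$, where $\lambda_k$ is the coefficient of $P_k$ in $a_{35}-\frac{c_2}{c_1}a_{45}$. So $\lambda\neq0$.

A line near $\ell$ is given by $y=a+bx$ and $z=c+dx$, and each $P_k$ is an affine function of $x$ on it. Give $(a,b,c,d)$ the weights $(2,1,3,2)$. The vanishing of the coefficient of $x^2$ in $P_5$ and in $P_3$ gives $d=b^2$ and $c=2ab$, up to terms of weight at least $4$. The third expansion then gives
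\[
b^3+\lambda a^2-3\lambda'ab^2+(\text{weight}\geq5)=0 .
\]
This is an ordinary cusp. The Hilbert scheme of lines has dimension at least one at $\ell$, so its germ is this cusp.

\smallskip
\noindent\textit{Step 4: The number of moduli.}
The plane $\pp(T_pX)$ is the span of the curvilinear subscheme of length three of ${\rm Gr}(2,5)$ given by $(e_1+\epsilon e_3)\wedge(e_2+\epsilon e_4+\epsilon^2e_5)$ modulo $\epsilon^3$. It meets ${\rm Gr}(2,5)$ exactly in this subscheme. The curvilinear subschemes of length three of this sixfold which are supported at one point form a family of dimension $6+5+5=16$, and a general one has the above form in a suitable basis. So the pairs $(\pp^8,p)$ of Step 1 form a family of dimension $10+16+35=61$.

A given threefold $X$ has only finitely many such points $p$. Indeed, there are finitely many choices for $\ell$ by Step 3. For each of them, $p$ is a log canonical center of every log canonical member of the pencil of Step 2. As $\dim{\rm Spin}(10)=45$, the family has at least $16$ moduli.
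\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus7}]
By Propositions~\ref{prop:versal} and~\ref{prop:typeA}, every point of $\mathcal K$ is a specialization of curves lying on Looijenga pairs of type $A$. By Proposition~\ref{prop:count}, $\mathcal K$ is contained in the union of $\mathcal Z$ and countably many closed subvarieties of dimension at most $15$. The set $\mathcal K$ is constructible~\cite{JM25}. So each component of $\overline{\mathcal K}$ lies in $\mathcal Z$ or has dimension at most $15$. By Proposition~\ref{prop:exist}, some component has dimension at least $16$. It must be $\mathcal Z$.
\end{proof}

\end{document}
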